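# A winding-number proof of the Jupiter–Lilov theorem on nonrecurrent Fatou components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jupiter and Lilov studied invariant nonrecurrent Fatou components of automorphisms of $\mathbb C^2$ on which all limit maps are constant. They proved that if there is more than one limit point, then there are uncountably many, all on a curve of fixed points and all with the same non-Diophantine multiplier. We give a short, self-contained proof, in which a conserved winding number prevents orbits from drifting along the curve. The proof follows a single orbit, and it gives "non-Brjuno" in place of "non-Diophantine".

## 1. Introduction

Let $F$ be a holomorphic automorphism of $\mathbb C^2$. We use the definitions of [JL, §2]. The *Fatou set* is the largest open set on which every sequence of iterates has a subsequence converging locally uniformly to a map with values in $\mathbb C^2$. A component $\Omega$ of this set is *invariant* if $F(\Omega)=\Omega$, and *nonrecurrent* if no orbit in $\Omega$ accumulates at a point of $\Omega$. A *limit map* is a limit of $F^{n_j}|_\Omega$ with $n_j\to\infty$. A real number $\theta$ is *Diophantine* if there are $\gamma,N>0$ such that $|e^{2\pi ik\theta}-1|>\gamma k^{-N}$ for all $k\ge1$.

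**Theorem 1** (Jupiter–Lilov [JL, Theorem 1.1]). *Let $\Omega$ be an invariant nonrecurrent Fatou component on which all limit maps are constant, and let $\Sigma$ be the set of their values. If $\Sigma$ has more than one point, then:*

1. *$\Sigma$ is uncountable and has no isolated points.*
2. *There is a one-dimensional subvariety $V$ of the fixed point set of $F$ such that $\Sigma\subset V\cap\partial\Omega$.*
3. *There is $\alpha=e^{2\pi i\theta}$, with $\theta$ real and non-Diophantine, such that $F'$ has eigenvalues $1,\alpha$ at every point of $\Sigma$.*

### The known proof

The only earlier proof I know is the original one; the survey [Re, §4.1] quotes the theorem with the same non-Diophantine conclusion. That proof has five steps.

- It constructs an invariant path in $\Omega$.
- It excludes semi-attracting and semi-repelling points of $\Sigma$, using normal forms of Ueda and Nishimura.
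- It constructs families of invariant discs by majorant series, quoting a small-divisor estimate from Pöschel [P].
- It proves, by a second majorant argument, that these families are $C^1$.
- It shows that two such families separate a neighbourhood, and that the path avoids their stable, neutral and unstable members.

### What is new

We place invariant graphs $x=g_c(y)$ over a *closed loop* of fixed points $(c,0)$ and put $h_c=x-g_c(y)$. The maximum principle gives
$$|h_c\circ F-h_c|\le\tfrac12|h_c|.$$
So the winding number of $c\mapsto h_c(z)$ is unchanged when $z$ is replaced by $F(z)$, and orbits are trapped.

This inequality replaces four of the five steps above. We need no invariant path, no normal form theorem, no differentiability in $c$ and no separating hypersurfaces. Attracting, repelling and neutral multipliers are handled together.

The remaining step, the existence of the discs, is reduced to one scalar quadratic recursion. It is proved in full in §5, including the small-divisor estimate. No result from dynamics is quoted.

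The argument also shows that the Fatou component is not needed. Call a set $\Lambda\subset\mathbb C\setminus\{0\}$ *admissible* if there is a nonincreasing function $\omega:\{1,2,\dots\}\to(0,1]$ with
$$|\mu^k-1|\ge\omega(k)\quad(\mu\in\Lambda,\ k\ge1),\qquad \sum_{j\ge1}2^{-j}\log\frac1{\omega(2^j)}<\infty. \tag{1}$$
For a single point of the unit circle, this is Brjuno's condition. A reader interested only in Theorem 1 may take $\omega(k)=\gamma k^{-N}$ throughout.

**Theorem 2.** *Let $F:\mathbb C^2\to\mathbb C^2$ be holomorphic, with $\lambda=\det F'$ nowhere zero. Let $\Sigma$ be the set of subsequential limits of a bounded orbit $p_n=F^n(p)$. Suppose that $\Sigma$ consists of fixed points and has more than one point. Then:*

1. *$\Sigma$ is connected, hence uncountable and without isolated points.*
2. *$\Sigma$ lies in a one-dimensional subvariety $V$ of the fixed point set.*
3. *There is $\alpha\neq0$, with $\{\alpha\}$ not admissible, such that $F'$ has eigenvalues $1,\alpha$ at every point of $\Sigma$.*

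### Credit

The idea of using invariant discs along Diophantine rays as a barrier is from [JL]. Such discs go back to Pöschel [P]. For related linearization theorems see [Ro, Ra], and for uniformity in a complex multiplier see [CM]. Lemma 6 is the classical counting argument of Siegel and Brjuno [S, B], in its tree form (compare [G, Appendix A]). The connectedness argument is a version of Ostrowski's observation on sequences whose steps tend to zero [O].

## 2. Elementary reductions

Subsets and finite unions of admissible sets are admissible. We need two examples.

**(a)** A circle $|\mu|=s$ with $0<s\ne1$ is admissible, because $|\mu^k-1|\ge|s^k-1|\ge|s-1|$.

**(b)** A ray $\{s\zeta:s>0\}$, where $\zeta=e^{2\pi i\theta}$ and $\theta$ is Diophantine, is admissible. Indeed, for $\mu=s\zeta$,
$$|\zeta^k-1|\le|1-s^k|+|\mu^k-1|\le2|\mu^k-1|.$$

**Theorem 2 implies Theorem 1.** Fix $p\in\Omega$. By normality its orbit is bounded, and its subsequential limits are exactly the values of the limit maps. They lie in $\partial\Omega$ by nonrecurrence. They are fixed, because $F^{n_j}|_\Omega\to q$ gives $F(q)=\lim F^{n_j}(F(p))=q$. So Theorem 2 applies. Since $\{\alpha\}$ is not admissible, (a) gives $\alpha=e^{2\pi i\theta}$ with $\theta$ real, and (b) shows that $\theta$ is not Diophantine. ∎

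From now on we work under the hypotheses of Theorem 2.

**Lemma 3.** *Let $W$ be an open set meeting $\Sigma$. If $F(W\setminus E)\subset W$ for some compact set $E$ disjoint from $\Sigma$, then $p_n\in W$ for all large $n$. In particular $\Sigma\subset\overline W$.*

*Proof.* The orbit visits $E$ finitely often and $W$ infinitely often. Once it is in $W$ and has no further visits to $E$, it stays in $W$. ∎

**Proof of parts 1 and 2.** Let $S$ be a nonempty, compact, relatively open subset of $\Sigma$. Choose a bounded open set $W\supset S$ with $\overline W\cap\Sigma=S$. The compact set $E=\overline W\setminus F^{-1}(W)$ misses $\Sigma$, since $F$ fixes every point of $S$. Lemma 3 gives $\Sigma=S$. Hence the compact set $\Sigma$ is connected. Having more than one point, it is uncountable and has no isolated points.

Since $F$ is not the identity, its fixed point set is a proper analytic subset of $\mathbb C^2$. It therefore consists of an analytic curve $V$ and of isolated points. No point of $\Sigma$ is isolated, so $\Sigma\subset V$. ∎

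By the inverse function theorem applied to $F-\mathrm{id}$, a nonisolated fixed point has $1$ as an eigenvalue. The eigenvalues at $q\in\Sigma$ are thus $1$ and $\lambda(q)$. It remains to show that $\lambda$ is constant on $\Sigma$, with a value that is not admissible.

## 3. The conserved winding number

Let $q\in\Sigma$ be a smooth point of $V$. Choose holomorphic coordinates $(x,y)$ centred at $q$ in which the fixed point set is $\{y=0\}$. After dilating the coordinates, we may assume that the bidisc
$$P=\{|x|\le3,\ |y|\le3\}$$
and its image $F(P)$ lie in the chart, and that $\Sigma\not\subset P$. Writing $\lambda(x)$ for the value of $\lambda$ at $(x,0)$, we have
$$F'(x,0)=\begin{pmatrix}1&a(x)\\0&\lambda(x)\end{pmatrix}.$$

The following lemma is proved in §5.

**Lemma 4** (invariant graphs). *Let $\Gamma\subset\{|x|<1\}$ be compact, with $\lambda(\Gamma)$ admissible. There are $\rho\in(0,1]$ and a continuous function $(c,y)\mapsto g_c(y)$ on $\Gamma\times\{|y|<\rho\}$, holomorphic in $y$, such that $g_c(0)=c$, $|g_c|<1$, and $F$ maps the germ at $(c,0)$ of the graph $x=g_c(y)$ into itself.*

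**Proposition 5.** *If a loop $\Gamma$ in $\{0<|x|<1\}$ has nonzero winding number about $0$, then $\lambda(\Gamma)$ is not admissible.*

*Proof.* Suppose it is admissible. Take $g_c$ from Lemma 4 and put
$$h_c(x,y)=x-g_c(y)\quad\text{on } D=\{|x|<3,\ |y|<\rho\}.$$
The map $F$ is the identity on $\{y=0\}$. By compactness there is $r\in(0,\rho)$ such that $Q=\{|x|\le2,\ |y|\le r\}$ satisfies
$$F(Q)\subset D,\qquad |h_c\circ F-h_c|\le\tfrac12\ \text{ on } Q\ \text{ for all }c\in\Gamma.$$

The function $y\mapsto h_c(F(g_c(y),y))$ vanishes near $0$, hence for all $|y|\le r$. So for fixed $c$ and $y$, the quotient
$$x\longmapsto\frac{h_c(F(x,y))-h_c(x,y)}{x-g_c(y)}$$
is holomorphic on $|x|\le2$. On $|x|=2$ its denominator has modulus at least $1$. The maximum principle gives
$$|h_c\circ F-h_c|\le\tfrac12|h_c|\quad\text{on }Q,\ \text{ for all }c\in\Gamma. \tag{2}$$

Let $W$ be the set of $z\in D$ for which the loop $c\mapsto h_c(z)$, as $c$ traverses $\Gamma$, avoids $0$ and has nonzero winding number about $0$. Then:

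- $W$ is open, and it contains $q$ because $h_c(q)=-c$.
- $W\subset\{|x|<1\}$. Indeed, the loop lies in the open disc of radius $1$ about $x$, which omits $0$ when $|x|\ge1$.
- $F(W\cap Q)\subset W$. Indeed, for $z\in W\cap Q$, inequality (2) shows that the straight-line homotopy between the loops of $z$ and $F(z)$ avoids $0$.

The compact set $E=\{|x|\le1,\ r\le|y|\le\rho\}$ contains no fixed point, so it misses $\Sigma$. Also $W\setminus E\subset W\cap Q$. Lemma 3 gives $\Sigma\subset\overline W\subset P$, contrary to the choice of $P$. ∎

## 4. Proof of part 3 of Theorem 2

Suppose that $\lambda$ is not constant on $\Sigma$. Then the connected set $\lambda(\Sigma)$ is uncountable. The curve $V$ has at most countably many singular points, and the restriction of $\lambda$ to its smooth part has at most countably many critical values. So we can choose $q$ in §3 with $\lambda'(0)\ne0$. Then $\lambda$ maps a small disc about $x=0$ biholomorphically onto a neighbourhood of $\lambda(0)$.

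In this neighbourhood choose a small polar rectangle
$$R=\{se^{2\pi i\theta}: s_1\le s\le s_2,\ \theta_1\le\theta\le\theta_2\}$$
with $\lambda(0)$ in its interior, with $s_1,s_2\ne1$, and with $\theta_1,\theta_2$ Diophantine. This is possible because the quadratic irrationals $\sqrt2+\mathbb Q$ are Diophantine and dense. By (a) and (b), $\partial R$ is admissible. Its preimage in the disc is a loop winding once around $0$, contradicting Proposition 5.

Thus $\lambda$ equals a constant $\alpha$ on $\Sigma$. Take any $q\in\Sigma$ that is a smooth point of $V$. Since $q$ is not isolated in $\Sigma$, the identity theorem gives $\lambda(x)\equiv\alpha$. Proposition 5, applied to the circle $|x|=\frac12$, shows that $\{\alpha\}$ is not admissible. ∎

## 5. The invariant graphs

By a *binary tree* we mean a finite rooted plane tree in which every internal vertex has exactly two children. There are fewer than $4^n$ such trees with $n$ leaves, and each has $n-1$ internal vertices. Write $|u|$ for the number of leaves below a vertex $u$.

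**Lemma 6** (Siegel–Brjuno counting). *Let $\mu$ and $\omega$ satisfy (1), and put $\delta_k=\max(1,|\mu^k-1|^{-1})$. There is $B$, depending only on $\omega$, such that for every binary tree with $n$ leaves and each $s\in\{0,1\}$,*
$$\prod_{u\text{ internal}}\delta_{|u|-s}\le B^n.$$

*Proof.* Fix $m\ge1$. Call $k\geq1$ *bad* if $\delta_k>4/\omega(m)$, that is, if $|\mu^k-1|<\omega(m)/4$. By (1), every bad integer exceeds $m$. If $k>k'$ are both bad, then $|\mu^{k'}|>\frac12$, so
$$|\mu^{k-k'}-1|\le2|\mu^k-\mu^{k'}|<\omega(m).$$
Hence $k-k'>m$.

Mark the internal vertices $u$ for which $|u|-s$ is bad. They form a forest, in which the parent of a marked vertex is its nearest marked ancestor. Give each leaf of the original tree to its nearest marked ancestor, if it has one.

A marked vertex $u$ with no child in the forest receives $|u|>m$ leaves. One with a single child $u'$ receives $|u|-|u'|>m$ leaves. So there are at most $n/m$ vertices of these two kinds together. In a finite forest, the vertices with two or more children are no more numerous than those with none. Thus at most $2n/m$ vertices are marked.

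For each internal vertex $u$, let $j\ge1$ be least with $\delta_{|u|-s}\le4/\omega(2^j)$; it exists by (1). At most $2n/2^{j-1}$ vertices have a given $j$. This is trivial for $j=1$, and for $j\ge2$ it is the count above with $m=2^{j-1}$. Therefore
$$\sum_u\log\delta_{|u|-s}\le4n\sum_{j\ge1}2^{-j}\log\frac4{\omega(2^j)},$$
and the series converges by (1). ∎

**Proof of Lemma 4.** For $c\in\Gamma$ put $\mu=\lambda(c)$ and $A=F'(c,0)$. In multi-index notation,
$$F((c,0)+z)=(c,0)+Az+\sum_{|l|\ge2}f_lz^l.$$
We use the maximum norm. Cauchy's estimates on the bidisc of radius $2$ about $(c,0)$ bound $\sum\|f_l\|$ uniformly in $c$.

*The formal solution.* We seek $\psi(t)=(\xi(t),\eta(t))=\sum_{n\ge1}\psi_nt^n$ with
$$F((c,0)+\psi(t))=(c,0)+\psi(\mu t). \tag{3}$$
Take $\psi_1=(a(c)/(\mu-1),\,1)$, so that $A\psi_1=\mu\psi_1$. Write $\psi^l=\xi^{l_1}\eta^{l_2}$, and let $[\,\cdot\,]_n$ denote the coefficient of $t^n$. For $n\ge2$, equation (3) reads
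$$(\mu^nI-A)\psi_n=\sum_{|l|\ge2}f_l\,[\psi^l]_n. \tag{4}$$
The right side is a finite sum involving only $\psi_1,\dots,\psi_{n-1}$. The triangular matrix $\mu^nI-A$ is invertible. Its inverse has diagonal entries
$$\frac1{\mu^n-1},\qquad\frac1{\mu(\mu^{n-1}-1)},$$
and upper right entry $a(c)$ times their product. The norm of the inverse is therefore $O(\delta_n\delta_{n-1})$, uniformly in $c$. In particular, (4) determines each $\psi_n$ as a continuous function of $c$.

*Convergence.* Put
$$v_n=\max_{|l|\ge1}\big|[\psi^l]_n\big|,$$
so that $\|\psi_n\|\le v_n$. A monomial $\psi^l$ with $|l|\ge2$ is a product of two monomials of positive degree. Its $n$-th coefficient thus has modulus at most $\sum_{i=1}^{n-1}v_iv_{n-i}$. Inserting this in (4) handles the monomials with $|l|=1$. So there is $M\ge1$, independent of $c$ and $n$, with
$$v_1\le M,\qquad v_n\le M\delta_n\delta_{n-1}\sum_{i=1}^{n-1}v_iv_{n-i}\quad(n\ge2).$$
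Iterating gives a sum over the binary trees $T$ with $n$ leaves. By Lemma 6, with one function $\omega$ for all of $\lambda(\Gamma)$,
$$v_n\le M^{2n-1}\sum_T\ \prod_{u\text{ internal in }T}\delta_{|u|}\,\delta_{|u|-1}\le(4M^2B^2)^n.$$
Hence $\psi$ converges on a disc independent of $c$, is jointly continuous in $(c,t)$, and satisfies (3) near $t=0$.

*The graphs.* Since $\eta'(0)=1$, for small $\rho$ we have $|\eta'-1|\le\frac12$ on $|t|\le2\rho$, for all $c$. For $|y|<\rho$, the map $t\mapsto y+t-\eta(t)$ is then a $\frac12$-contraction of this disc into itself. Its fixed point $\tau_c(y)$ is the unique solution of $\eta(t)=y$ in the disc. Being a uniform limit of iterates, $\tau_c(y)$ is continuous in $(c,y)$ and holomorphic in $y$.

Put $g_c(y)=c+\xi(\tau_c(y))$. Then $g_c(0)=c$, and $|g_c|<1$ if $\rho$ is small enough. Near $(c,0)$ the graph of $g_c$ is parametrized by $(c,0)+\psi(t)$, so its germ is invariant by (3). ∎

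This completes the proofs of Theorems 1 and 2.

**Remark.** Some authors, unlike [JL, §2], allow the limit $\infty$ in the definition of normality, so that the orbit may be unbounded. Boundedness was used only to prove that $\Sigma$ is connected. For an unbounded orbit, the argument of §2 shows that the set $\Sigma$ of finite limit points has no nonempty compact relatively open subset, and hence no compact component. The rest of the proof then applies to each component of $\Sigma$, with $\alpha$ possibly depending on the component.
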